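\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ex}{ex}

\title{Exact Max Flow in Almost $m^{4/3}$ Time\\ Without Weights or Centering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kathuria and of Liu and Sidford that a maximum $s$-$t$ flow in a directed graph with $m$ edges and integer capacities at most $U$ can be computed in $m^{4/3+o(1)}U^{1/3}$ time. Our algorithm stores one number per edge, the sum of its flow and its barrier gradient. Each iteration updates these numbers with a single call to the smoothed $\ell_2$-$\ell_p$ flow solver of \cite{KPSW19}, on which the original proofs also rely. The algorithm never reweights the barrier and never returns to the central path. In our coordinates the $\ell_1$ error of a step is controlled by its energy, and the total energy is so small that all errors can be left to the final augmenting paths. The analysis consists of a one-variable Taylor estimate, a maximum principle, weak duality and a summation by parts.
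\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the maximum flow problem is a directed graph with $n$ vertices, $m$ edges and integer capacities $u_e\le U$, together with a source $s$ and a sink $t$. The task is to send the largest amount of flow from $s$ to $t$ that the capacities allow. Many techniques in optimization were first developed for this problem, so it is useful to know which ingredients each of its running time bounds needs.

For a long time the best bound on sparse graphs was the $\Ot(m^{3/2}\log U)$ of Goldberg and Rao \cite{GR98}. Christiano et al.\ \cite{CKMST11} used electrical flows to beat the exponent $3/2$ for approximate flows in undirected graphs. For exact flows, Daitch and Spielman \cite{DS08} matched this exponent with an interior point method (IPM). Madry \cite{M13,M16} then reached $\Ot(m^{10/7}U^{1/7})$ by increasing the barrier weights of congested edges.

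Kyng et al.\ \cite{KPSW19} showed that flows minimizing a mixed $\ell_2$-$\ell_p$ objective can be found in almost linear time. Liu and Sidford \cite{LS20} used this solver to choose the weights and obtained $m^{11/8+o(1)}U^{1/4}$. Their step length was limited by the need to restore centrality after each Newton step. Kathuria \cite{Kat20} and, independently, Liu and Sidford \cite{LS20b} overcame this limit and proved the bound $m^{4/3+o(1)}U^{1/3}$; the joint version is \cite{KLS24}. They move directly from one weighted central point to the next by solving a nonlinear problem, and they extend the solver of \cite{KPSW19} to handle that problem. Axiotis, Madry and Vladu \cite{AMV20} obtained the same exponent for unit capacity minimum cost flow, again with a weighted central path.

Faster algorithms are now known. Chen et al.\ \cite{CKLPPS22} and van den Brand et al.\ \cite{BCKLMPS24} achieve almost linear time by combining an IPM with dynamic data structures for minimum ratio cycles or cuts. Li and Wice \cite{LW26}, following Li \cite{Li26}, replace the IPM by a short balancing argument. They keep the dynamic data structure at the core of \cite{BCKLMPS24}, and also call an approximate flow algorithm for balanced graphs. A recent preprint of Wice \cite{Wice26} obtains nearly linear time from static congestion approximators by developing an accelerated, variance-reduced coordinate method.

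\subsection{Our Contribution}

We give a simpler proof of the $m^{4/3+o(1)}U^{1/3}$ bound, for all $U$. We do not recover the stronger bounds of the previous paragraph, and we use none of their machinery.

A barrier function ties the flow $f_e$ on an edge to a voltage $\psi_e(f_e)$. A Newton step follows the tangent to this curve and so leaves the curve. We go back to the curve separately on each edge, keeping the \emph{sum} of flow and voltage fixed. After this the flows are not quite conserved, and the voltages are not quite potential differences. Our main observation, Lemma~\ref{lem:edge}, is that both errors are at most four times the energy of the step, provided that no flow or voltage moves by more than $1$. An $\ell_p$ term in the step guarantees this condition. If the capacities are scaled to be at most $T$, then about $T$ steps suffice, and their total energy is $O(m/T)$. In the original units about $mU/T^2$ augmenting paths remain, and $T=(mU)^{1/3}$ balances the two costs.

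This removes most of the components of \cite{Kat20,LS20b}. There are no weights, and hence no min-max problem and no weight reduction. There are no preconditioning edges and no search for the optimal value. Our step already has the form solved in \cite{KPSW19}, so we need no quadratic extension of the barrier and no new iterative refinement lemma. Since centrality is not maintained, the inaccuracy of the solver is just one more term in the error. Apart from classical dynamic tree routines, that solver is our only black box. It predates the theorem, treats an undirected problem without capacity constraints, and is also assumed by the original proofs.

Several ingredients are borrowed. Newton steps with an $\ell_p$ regularizer appear in \cite{AMV20}, following \cite{LS20}. Bounding the voltage of an edge by the voltage between $s$ and $t$ is an argument from \cite{M16}, also used in \cite{Kat20}. Perturbing the instance and repairing it combinatorially at the end is done in \cite{M13,CMSV17,AMV20}, and the iterates of \cite{LW26,Wice26} also violate conservation. Parametrizing a monotone curve by the sum of its coordinates is due to Minty \cite{Minty62}, and is closely related to non-interior continuation methods for complementarity problems \cite{CH93}. To our knowledge, what is new is the bound on the error by the energy in this parametrization, and the consequence that no correction steps are needed.

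\section{Preliminaries}\label{sec:prelims}

Graphs may have loops and parallel edges. We discard isolated vertices other than $s$ and $t$, so $n=O(m)$, and we assume that $m$ exceeds a large absolute constant. Products, powers and scalar functions of vectors are taken coordinatewise. Running times count arithmetic operations, and $\Ot$ hides powers of $\log m$.

\medskip\noindent\textbf{Maximum Flow Problem.}
Every edge $e=(a,b)$ has an orientation, and the incidence matrix $B$ is defined by $(By)_e=y_b-y_a$. A \emph{flow} is any vector $f\in\R^E$, and $(B^\top f)_v$ is its net inflow at $v$. Let $\chi=\mathbf 1_t-\mathbf 1_s$. If $B^\top f=F\chi$, then $f$ is an \emph{$s$-$t$ flow} of value $\val(f)=F$. A flow is \emph{feasible} if $0\le f\le u$ in a directed graph, and if $|f|\le u$ in an undirected graph. We write $F^*$ for the largest value of a feasible $s$-$t$ flow. The \emph{defect} of a flow $f$ is
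\[
\|B^\top f-F^*\chi\|_1 .
\]

\noindent\textbf{Rounding and Undirected Graphs.}
We use three standard applications of dynamic trees.

\begin{fact}\label{fact:trees}
In a directed graph with integer capacities:
\begin{enumerate}
\item[(i)] A maximum flow can be found in $O(mn\log n)$ time \cite{ST83}.
\item[(ii)] Given $f\ge0$, cancelling cycles yields in $\Ot(m)$ time a flow $0\le f'\le f$ with acyclic support and $B^\top f'=B^\top f$ \cite{ST83}.
\item[(iii)] A feasible $s$-$t$ flow of value $F$ can be rounded in $\Ot(m)$ time to an integral feasible $s$-$t$ flow of value at least $\lfloor F\rfloor$ (see \cite{KP15}).
\end{enumerate}
\end{fact}

The next lemma is the known reduction from directed to undirected graphs \cite[Theorem 3.6.1]{M11}, stated so as to allow a defect. Its proof is in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:reduce}
Given a directed graph $G$ with $m$ edges and capacities in $\{1,\dots,U\}$, we can build in linear time an undirected graph $H$ with $3m$ edges and capacities in $[1/2,U/2]$ with the following property. Any feasible flow of defect at most $D$ in $H$ can be turned into a maximum flow of $G$ in $\Ot(m)+O(mD)$ time.
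\end{lemma}

\noindent\textbf{$p$-Norm Flows.}
We need the solver of Kyng et al.\ only for circulations, started from the zero flow.

\begin{theorem}[Theorem 1.1 in \cite{KPSW19}]\label{thm:kpsw}
Let $p\ge2$, let $c$ be a constant, and let $g\in\R^E$ and $r\in\R^E_{\ge0}$ be quasi-polynomially bounded. Let $\mathrm{OPT}$ be the minimum of
\[
\sum_{e\in E}\big(g_ef_e+r_ef_e^2+|f_e|^p\big)\qquad\text{subject to } B^\top f=0 .
\]
In $2^{O(p^{3/2})}m^{1+O(1/\sqrt p)}$ time one can compute, with high probability, a flow $\tilde f$ with $B^\top\tilde f=0$ whose objective value is at most $\mathrm{OPT}+m^{-c}(1+|\mathrm{OPT}|)$.
\end{theorem}

Loops and parallel edges cause no trouble here: replacing every edge by a path of three copies makes the graph simple and triples the objective. We fix the even integer $p=2\lceil\sqrt{\log m}\,\rceil$, for which the running time is $m^{1+o(1)}$. This solver is the only randomized part of our algorithm.

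\section{Warm up: One Iteration}\label{sec:warmup}

We first describe the state of the algorithm and the effect of a single step. Throughout this section the graph is undirected, with real capacities $u_e>0$.

\subsection{Setup}

For an edge $e$ and $|x|<u_e$, define
\[
\psi_e(x)=\sign(x)\left(\frac1{u_e-|x|}-\frac1{u_e}\right),
\qquad\text{so that}\qquad
\psi_e'(x)=\frac1{(u_e-|x|)^2}.
\]
This is the derivative of a logarithmic barrier. We call $\psi_e(x)$ the \emph{voltage} and $\psi_e'(x)$ the \emph{resistance} of $e$ at flow $x$. Since $\psi_e(x)$ has the sign of $x$,
\begin{equation}\label{eq:slack}
(x^*-x)\,\psi_e(x)\le(u_e-|x|)\,|\psi_e(x)|\le1\qquad\text{whenever } |x^*|\le u_e .
\end{equation}

The map $x\mapsto x+\psi_e(x)$ is an increasing bijection from $(-u_e,u_e)$ onto $\R$. Let $X_e$ be its inverse. The state of the algorithm is a vector $z\in\R^E$, which determines a flow and resistances by
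\[
f=X(z),\qquad r=\psi'(f).
\]
Thus $z=f+\psi(f)$, and $f$ is feasible whatever $z$ is. To add $d$ units of flow to an edge, we add $(1+r_e)d$ to $z_e$. This is correct to first order, and the next lemma bounds the remainder.

\begin{lemma}\label{lem:edge}
The function $X_e$ is $1$-Lipschitz. Moreover, let $z\in\R$ and $r=\psi_e'(X_e(z))$. If $|d|\le1$ and $r|d|\le1$, then
\[
\big|X_e\big(z+(1+r)d\big)-X_e(z)-d\,\big|\le4rd^2 .
\]
\end{lemma}

\begin{proof}
Let $R=\psi_e'\circ X_e$, so that $R(z)=r$. The derivative $X_e'=1/(1+R)$ is continuous and lies in $(0,1)$. Away from the origin we have $|\psi_e''|=2(\psi_e')^{3/2}$, and therefore
\[
|(\log R)'|=\frac{2\sqrt R}{1+R}\le1,
\qquad
|X_e''|=\frac{|R'|}{(1+R)^2}\le\frac{R}{(1+R)^2}=\frac1{R+2+1/R}.
\]
The argument moves by $(1+r)|d|\le2$. By the first inequality, $R$ and $1/R$ change along the way by a factor of at most $\exp(2)<8$. By the second, $|X_e''|\le8r/(1+r)^2$ along the way. The first order Taylor term is $X_e'(z)(1+r)d=d$, and the remainder is at most
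\[
\frac12\cdot\frac{8r}{(1+r)^2}\cdot(1+r)^2d^2=4rd^2. \qedhere
\]
\end{proof}

\subsection{The Step}

Given resistances $r>0$ and a number $0<h\le1$, the \emph{step at voltage $h$} is the $s$-$t$ flow $\hat f$, of unrestricted value, that minimizes
\begin{equation}\label{eq:step}
\Phi(\hat f)=\sum_{e\in E}\Big(\frac12r_e\hat f_e^{\,2}+\frac1p\hat f_e^{\,p}\Big)-h\val(\hat f).
\end{equation}
Without the $p$th powers, this would be the current produced by a battery of voltage $h$ between $s$ and $t$. We call $h\val(\hat f)$ the \emph{energy} of the step. The step always satisfies the hypotheses of Lemma~\ref{lem:edge}.

\begin{lemma}\label{lem:step}
There are potentials $\hat y\in\R^V$ with
\begin{equation}\label{eq:kkt}
B\hat y=r\hat f+\hat f^{\,p-1},\qquad \chi^\top\hat y=h,\qquad \|B\hat y\|_\infty\le h .
\end{equation}
Consequently $|\hat f_e|\le1$ and $r_e|\hat f_e|\le1$ for every edge, and $h\val(\hat f)=\sum_e\big(r_e\hat f_e^{\,2}+\hat f_e^{\,p}\big)$.
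\end{lemma}

\begin{proof}
The two equations are the Lagrange conditions for minimizing \eqref{eq:step} over pairs $(\hat f,F)$ with $B^\top\hat f=F\chi$. As $p$ is even, $\hat f_e$ and $(B\hat y)_e$ have the same sign, so flow always moves to a strictly higher potential. Since $\hat y_t>\hat y_s$, a decomposition of $\hat f$ into paths and cycles can only contain paths from $s$ to $t$. Along such a path the potential increases monotonically, by $h$ in total. Hence $|(B\hat y)_e|\le h$ on edges that carry flow, and $(B\hat y)_e=0$ on the others.

It follows that $r_e|\hat f_e|+|\hat f_e|^{p-1}\le h\le1$. The last claim is the identity $\hat f^\top B\hat y=\val(\hat f)\,\chi^\top\hat y$.
\end{proof}

\section{The $m^{4/3+o(1)}U^{1/3}$ Time Algorithm}\label{sec:main}

We now repeat the step at geometrically increasing voltages and prove the main theorem.

\begin{theorem}\label{thm:main}
A maximum $s$-$t$ flow in a directed graph with $m$ edges and integer capacities at most $U$ can be computed, with high probability, in $m^{4/3+o(1)}U^{1/3}$ time.
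\end{theorem}

It follows from a tradeoff between time and defect in undirected graphs.

\begin{theorem}\label{thm:tradeoff}
Let $1\le T\le m$. In an undirected graph with $m$ edges and capacities in $[m^{-2},T]$, a feasible flow of defect at most $m^{1+o(1)}/T$ can be computed, with high probability, in $Tm^{1+o(1)}$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $U>m^2$, then Fact~\ref{fact:trees}(i) is fast enough. Otherwise let $T=(mU)^{1/3}\le m$. Multiply the capacities of the graph $H$ of Lemma~\ref{lem:reduce} by $2T/U$, which puts them in $[m^{-2},T]$. Apply Theorem~\ref{thm:tradeoff} and scale back. The result is a feasible flow in $H$ of defect at most $m^{1+o(1)}U/T^2=Tm^{o(1)}$. Lemma~\ref{lem:reduce} turns it into a maximum flow, and the total time is $Tm^{1+o(1)}$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:tradeoff}. Set
\[
\kappa=m^{3/(p-1)}=m^{o(1)},\qquad
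\eta=\frac1{\kappa T\log^2m},\qquad
\lambda_k=\frac{(1+\eta)^k}{T},\qquad
h_k=\lambda_k-\lambda_{k-1}=\eta\lambda_{k-1}.
\]
Let $N$ be the first index with $\lambda_N\ge T$. Then $\eta N=O(\log m)$, so $N\le Tm^{o(1)}\le m^2$. For $k\le N$ we have $\lambda_k\le2T$ and $h_k\le1$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm.} Start with $z=0$. For $k=1,\dots,N$:
\begin{enumerate}
\item Let $\hat f$ be the step at voltage $h_k$ for the resistances $r=\psi'(X(z))$.
\item Set $z\leftarrow z+(1+r)\hat f+\xi$, where $\xi$ is an arbitrary error with $\|\xi\|_1\le m^{-2}$.
\end{enumerate}
Return the flow $X(z)$.
\end{minipage}}
\end{center}

Here $\hat f$ is the exact minimizer of \eqref{eq:step}, and $\xi$ accounts for our computing it only approximately. The following routine lemma is proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:implement}
Each iteration can be carried out with one call to Theorem~\ref{thm:kpsw} and $\Ot(m)$ further operations.
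\end{lemma}

Let $f^{(k)}$ be the flow $X(z)$ after $k$ iterations, so $f^{(0)}=0$. Let $\hat f^{(k)}$, $\hat y^{(k)}$ and $\En_k\ge0$ be the step of iteration $k$, its potentials from Lemma~\ref{lem:step}, and its energy. For the analysis we add these up:
\[
\bar f^{(k)}=\sum_{j=1}^k\hat f^{(j)},\qquad
\bar y^{(k)}=\lambda_0\mathbf 1_t+\sum_{j=1}^k\hat y^{(j)},\qquad
\En=\frac mT+\sum_{j=1}^N\En_j .
\]
Then $\bar f^{(k)}$ is an $s$-$t$ flow, although it need not be feasible. By \eqref{eq:kkt},
\begin{equation}\label{eq:ybar}
\chi^\top\bar y^{(k)}=\lambda_k,\qquad \|B\bar y^{(k)}\|_\infty\le\lambda_k\le2T .
\end{equation}
We will bound the accumulated error by the energy, the optimality gap by the error, and finally the energy by the gap.

\begin{lemma}\label{lem:drift}
For $0\le k\le N$ we have $\|f^{(k)}-\bar f^{(k)}\|_1\le4\En$ and $\|\psi(f^{(k)})-B\bar y^{(k)}\|_1\le5\kappa\En$.
\end{lemma}

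\begin{proof}
Consider iteration $j$, with its $r$, $\hat f$, $\hat y$ and $\xi$. It changes $f-\bar f$ by $\varepsilon=f^{(j)}-f^{(j-1)}-\hat f$. By Lemmas~\ref{lem:edge} and~\ref{lem:step},
\[
\|\varepsilon\|_1\le4\sum_er_e\hat f_e^{\,2}+\|\xi\|_1\le4\En_j+m^{-2}.
\]
Since $\psi(f)=z-f$, the same iteration changes $\psi(f)-B\bar y$ by
\[
\big((1+r)\hat f+\xi\big)-\big(\hat f+\varepsilon\big)-\big(r\hat f+\hat f^{\,p-1}\big)=\xi-\varepsilon-\hat f^{\,p-1}.
\]
Every real $d$ satisfies $|d|^{p-1}\le\kappa d^p+m^{-3}$: the first term suffices if $|d|\ge1/\kappa$, and the second otherwise. So this change has $\ell_1$ norm at most $(4+\kappa)\En_j+3m^{-2}$.

Initially $f-\bar f=0$ and $\|\psi(f)-B\bar y\|_1=\lambda_0\|B\mathbf 1_t\|_1\le m/T$. Summing over $j$ and using $Nm^{-2}\le1\le m/T$ gives the bounds $4\En$ and $(4+\kappa)\En\le5\kappa\En$.
\end{proof}

\begin{lemma}\label{lem:gap}
For $0\le k\le N$, the gap $\gamma_k=F^*-\val(\bar f^{(k)})$ satisfies $\lambda_k|\gamma_k|\le19\kappa T\En$.
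\end{lemma}

\begin{proof}
We omit the superscript $(k)$. Let $f^*$ be a maximum flow. By \eqref{eq:ybar},
\begin{align*}
\lambda_k\gamma_k&=(f^*-\bar f)^\top B\bar y\\
&=(f^*-f)^\top\psi(f)+(f^*-f)^\top\big(B\bar y-\psi(f)\big)+(f-\bar f)^\top B\bar y\\
&\le m+2T\cdot5\kappa\En+4\En\cdot2T .
\end{align*}
The first term was bounded by \eqref{eq:slack}. For the other two we used Lemma~\ref{lem:drift}, together with $\|f^*-f\|_\infty\le2T$ and $\|B\bar y\|_\infty\le2T$. Since $m\le T\En$, the sum is at most $19\kappa T\En$.

For the other direction, fix a minimum $s$-$t$ cut. The feasible flow $f$ sends at most $F^*$ across it, so $\val(\bar f)\le F^*+\|f-\bar f\|_1\le F^*+4\En$. Hence $-\lambda_k\gamma_k\le8T\En$.
\end{proof}

\begin{lemma}\label{lem:energy}
$\En\le2m/T$.
\end{lemma}

\begin{proof}
The $k$th step has value $\gamma_{k-1}-\gamma_k$ and voltage $h_k=\eta\lambda_{k-1}$. Summing by parts,
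\[
\En-\frac mT=\eta\sum_{k=1}^N\lambda_{k-1}(\gamma_{k-1}-\gamma_k)
=\eta\Big(\lambda_0\gamma_0-\lambda_N\gamma_N+\sum_{k=1}^Nh_k\gamma_k\Big).
\]
By Lemma~\ref{lem:gap} and $h_k\le\eta\lambda_k$, the right side is at most
\[
\eta\,(2+\eta N)\cdot19\kappa T\En=\frac{19(2+\eta N)}{\log^2m}\,\En .
\]
This is at most $\En/2$, because $\eta N=O(\log m)$ and $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
By Lemma~\ref{lem:implement}, the algorithm runs in $Tm^{1+o(1)}$ time, and with high probability all of its at most $m^2$ solver calls succeed. Its output $f^{(N)}$ is feasible by the definition of $X$. Since $\lambda_N\ge T$, the last three lemmas give
\[
\|B^\top f^{(N)}-F^*\chi\|_1\le2\|f^{(N)}-\bar f^{(N)}\|_1+2|\gamma_N|\le8\En+38\kappa\En=O(\kappa m/T). \qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reduced exact directed max flow to $(mU)^{1/3}m^{o(1)}$ smoothed $\ell_2$-$\ell_p$ flow computations and as many augmenting paths, using a fixed barrier and a fixed schedule of voltages. The $p$th powers in \eqref{eq:step} serve only to ensure $|\hat f_e|\le1$. The other hypothesis of Lemma~\ref{lem:edge}, namely $r_e|\hat f_e|\le1$, already holds for electrical flows. It would be interesting to know whether the first hypothesis can be enforced on average over the iterations with Laplacian solves alone. Another question is whether the argument extends to minimum cost flow, where a step is not driven by a single source and sink and the proof of Lemma~\ref{lem:step} does not apply.

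\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
For every edge $e=(a,b)$ of $G$, add edges $(t,a)$ and $(b,s)$ of capacity $u_e$. Call the resulting directed graph $G^+$. No simple $s$-$t$ path uses a new edge, so $G$ and $G^+$ have the same optimal value $F^*$. Let $H$ be $G^+$ regarded as an undirected graph, with every capacity halved.

Let $u$ now denote the capacity vector of $G^+$. The vector $u/2$ is a sum of flows along the walks $t,a,b,s$, so it is an $s$-$t$ flow of negative value. The map $f\mapsto f+u/2$ is a bijection from the feasible flows of $H$ to those of $G^+$, and it shifts $B^\top f$ by a fixed multiple of $\chi$. It therefore preserves the defect. So we are given a feasible flow of defect at most $D$ in $G^+$, and by Fact~\ref{fact:trees}(ii) we may assume that its support is acyclic.

Write $\ex(v)$ for the current net inflow at $v$. We restore conservation with two linear time sweeps. First, in topological order, at each $v\ne s$ with $\ex(v)<0$, decrease the flow on outgoing edges until $\ex(v)=0$. Afterwards $\ex(v)\ge0$ for all $v\ne s$. Second, in reverse order, at each $v\ne t$ with $\ex(v)>0$, decrease the flow on incoming edges until $\ex(v)=0$. The result is a feasible acyclic $s$-$t$ flow of nonnegative value. It is a sum of simple $s$-$t$ paths, and hence a flow in $G$.

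To bound its value, consider
\[
Q=\ex(t)+\sum_{v\ne s,t}\min\{\ex(v),0\}.
\]
Before the sweeps, $Q\ge F^*-D$. In the first sweep, decreasing an edge by $\theta$ adds $\theta$ to $Q$ at the vertex being processed and removes at most $\theta$ at the other endpoint. In the second sweep no term of $Q$ decreases. At the end $Q$ is the value of the flow, which is therefore at least $F^*-D$. We round by Fact~\ref{fact:trees}(iii) and finish with at most $D+1$ augmenting paths, each found in $O(m)$ time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
By Lemma~\ref{lem:step}, each earlier iteration moved $z_e$ by at most $3$. Hence $|\psi_e(f_e)|\le|z_e|\le3m^2$. Since $\sqrt{r_e}=|\psi_e(f_e)|+1/u_e$ and $m^{-2}\le u_e\le m$, we get
\[
m^{-2}\le r_e\le16m^4 .
\]
Identify $s$ with $t$. The $s$-$t$ flows become exactly the circulations, and $\val$ is the linear function with coefficient vector $B\mathbf 1_t\in\{0,\pm1\}^E$, where $B$ is the original incidence matrix. So $p\Phi$ has the form required by Theorem~\ref{thm:kpsw}, with polynomially bounded coefficients. Also $0\ge\Phi(\hat f)\ge-h_k\val(\hat f)\ge-m$, because $|\hat f_e|\le1$. One call therefore returns an $s$-$t$ flow $\tilde f$ with $\Phi(\tilde f)\le\Phi(\hat f)+m^{-20}$.

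The function $\Phi$ is $m^{-2}$-strongly convex, so $\|\tilde f-\hat f\|_2=O(m^{-9})$. We add $(1+r)\tilde f$ to $z$. The error $\xi=(1+r)(\tilde f-\hat f)$ satisfies $\|\xi\|_1=O(m^4\cdot\sqrt m\cdot m^{-9})\le m^{-2}$.

The values $X_e(z_e)$ and $r_e$ come from a quadratic equation, but exact square roots are not needed. Bisection finds $\tilde r_e\in[r_e,r_e+m^{-12}]$ in $O(\log m)$ operations per edge. Using $\tilde r$ in place of $r$ changes the gradient of $\Phi$ at $\hat f$ by at most $m^{-11}$ in $\ell_2$ norm. By strong convexity it moves the minimizer by at most $m^{-9}$, so the bound on $\xi$ still holds. Likewise, we round the coordinates of the output $X(z)$ towards zero with accuracy $m^{-2}$. This preserves feasibility and adds less than $1$ to the defect.
\end{proof}

\end{document}
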